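\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\AAA}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\title[The exact weak error for trajectories of SPDEs]{The exact order of the weak error for trajectories of SPDEs with arbitrary noise covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

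\begin{abstract}
We study spectral Galerkin approximations of semilinear heat and wave equations with additive Wiener noise, for test functions which depend on the whole trajectory and have a Lipschitz derivative. Br\'ehier, Hairer and Stuart showed that the weak order is twice the strong order for parabolic equations whose covariance commutes with the generator, and left the general case open. For every covariance we determine the contribution of the noise to the weak error up to constant factors: it is the integral, over time frequencies, of the trace norm of the error in the spectral density.

For noise of strong order $\delta/2$, the worst weak order is $\min(\delta,(1+\delta)/2)$ for the heat equation, with exact logarithmic factors, and $\min(\delta,\delta/2+1/4)$ for the wave equation. Thus the order doubles for every covariance in the whole parabolic range considered by these authors, and can fail to double beyond it. For the wave equation, doubling can fail on trajectories while it holds at a fixed time.
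\end{abstract}

\maketitle

\section{Introduction}

The weak error of numerical methods for stochastic partial differential equations (SPDEs) has been studied extensively for observables of the solution at one time. Less is known for observables of the whole path. This article determines the size of that error for spectral Galerkin approximations, whatever the spatial correlation of the noise.

We consider two equations, built from a negative self-adjoint operator $A$ with eigenvalues $-\lambda_k$, a nonlinearity $F$ and a Wiener process $W^Q$ of covariance $Q$:
\begin{itemize}
\item \emph{the parabolic equation}
\begin{equation}\label{eq:heat}
du=(Au+F(u))\,dt+dW^Q,\qquad u(0)=u_0;
\end{equation}
\item \emph{the wave equation} with damping $\gamma\ge0$,
\begin{equation}\label{eq:wave}
du=v\,dt,\qquad dv=(-\gamma v+Au+F(u))\,dt+dW^Q.
\end{equation}
\end{itemize}
Each is discretized with the projection $P_N$ onto the first $N$ eigenvectors of $A$. The weak error $d_N$ is the supremum of the error in $\E\Phi$ over test functions $\Phi$ on the space of continuous trajectories such that $\Phi$, $D\Phi$ and the Lipschitz constant of $D\Phi$ are bounded by one. Orders of convergence refer to powers of $\lambda_{N+1}^{-1}$.

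At a fixed time, weak order twice the strong order is known in great generality, including for multiplicative noise; see \cite{Deb,CJK} for parabolic equations and \cite{JJW} for wave equations. Lower bounds in particular examples are given in \cite{CJK,JJW2}, and trace norm errors for the covariance at a fixed time are studied in \cite{KLP}. For path-dependent observables of parabolic equations, Andersson, Kov\'acs and Larsson \cite{AKL} and Andersson and Lindner \cite{AL} obtain the doubled order, up to an arbitrarily small loss, for fully discrete schemes. They need no commutativity, but their test functions depend on the path through finitely many integrals against measures on $[0,T]$.

The closest work is that of Br\'ehier, Hairer and Stuart \cite{BHS}, who allow all $C^2_b$ functions on the space of trajectories. They write the solution as a smooth function, the It\^o map, of the stochastic convolution $Z$. If $Q$ commutes with $A$, then $P_NZ$ and $Z-P_NZ$ are independent, and a Taylor expansion gives their main result \cite[Theorem 4.6]{BHS}:
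\begin{equation}\label{eq:BHS}
d_N\le C_\epsilon\Bigl(\lambda_{N+1}^{-(s_0-s)/2}|u_0|_{s_0}+\lambda_{N+1}^{-1+(s_F+s+\epsilon)/2}+\lambda_{N+1}^{-(s_Q-s-\epsilon)}\Bigr).
\end{equation}
Here the trajectories take values in the Sobolev space of order $s$, and $s_0$, $s_F$ and $s_Q\le1$ measure the regularity of $u_0$, $F$ and the noise. They also treat noise given by a smooth multiplication operator on the circle \cite[Theorem 6.5]{BHS}, and state that the general non-commuting case remains open.

We settle that case by a two-sided estimate. Let $\Sigma(\xi)=(i\xi-A)^{-1}Q(-i\xi-A)^{-1}$ be the spectral density of the stationary linear equation, and set
\begin{equation}\label{eq:EN}
\EE_N=\int_\R\bigl\|\Sigma(\xi)-P_N\Sigma(\xi)P_N\bigr\|_1\,d\xi,
\end{equation}
where $\|\cdot\|_1$ is the trace norm on the state space. Our main result, Theorem~\ref{theo:main}, states that
\[
d_N\asymp\EE_N+|u_0-P_Nu_0|_s
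\]
up to a defect caused by the projection of $F$. The defect is at most the second term of \eqref{eq:BHS} with $\epsilon=0$. In the worst case over $F$, the sum of these three terms is exactly the order of $d_N$.

Suppose that the noise has strong order $\delta/2$, in the sense of \eqref{eq:D} below. Theorems~\ref{theo:orders} and~\ref{theo:wave} give the following bounds, with $\Lambda=\lambda_{N+1}$. Each is attained in dimension one by a noise of rank one.
\[
\text{Heat: }\ \EE_N\lesssim\begin{cases}\Lambda^{-\delta},&\delta<1,\\ \Lambda^{-1}\log^{3/2}\Lambda,&\delta=1,\\ \Lambda^{-(1+\delta)/2}\log\Lambda,&\delta>1.\end{cases}
\qquad
\text{Wave: }\ \EE_N\lesssim\begin{cases}\Lambda^{-\delta},&\delta\le1/2,\\ \Lambda^{-\delta/2-1/4},&\delta>1/2.\end{cases}
\]
In particular \eqref{eq:BHS} holds for every $Q$. For test functions with an $\alpha$-H\"older derivative and $\delta<1$, the parabolic order is $1+\alpha$ times the strong order, again for every $Q$ (Theorem~\ref{theo:holder}).

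The reason for \eqref{eq:EN} is as follows. The classical Gaussian interpolation formula reduces the comparison of two Gaussian laws to the pairing of a Hessian with the difference of their covariances; see \cite{BC} for a Banach space version in terms of the projective tensor norm. A Fourier transform in time writes this difference as a superposition of tensor squares of the paths $t\mapsto(e^{i\xi t}-e^{tA})v$. Their supremum norm is at most $2|v|$, so nothing is lost by working with continuous trajectories. Conversely, a quadratic form in the Fourier transform of the path detects all of $\EE_N$. We pass to the nonlinear equation with the It\^o map, as in \cite{BHS}, and use its inverse for the lower bounds.

Section~\ref{sec:not} fixes the assumptions, and Section~\ref{sec:ito} treats the It\^o map. Section~\ref{sec:gauss} compares two stochastic convolutions. The parabolic equation is the subject of Section~\ref{sec:heat}, and the wave equation that of Section~\ref{sec:wave}.

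\section{Notation and assumptions}\label{sec:not}

\subsection{The linear operator and the function spaces}
Let $H$ be a real Hilbert space with orthonormal basis $(e_k)_{k\ge1}$, and let $Ae_k=-\lambda_ke_k$ with $0<\lambda_1\le\lambda_2\le\dots\to\infty$. For $r\in\R$, the space $H^r$ has norm $|x|_r^2=\sum_k\lambda_k^r\langle x,e_k\rangle^2$. We write $P_N$ for the projection onto the span of $e_1,\dots,e_N$, and $P_N^\perp=I-P_N$. Spaces are complexified when necessary.

Fix $s\in\R$ and $T>0$. Until Section~\ref{sec:wave}, the state space is $\HH=H^s$, with norm $|\cdot|$. The space of trajectories is $\CC=C([0,T],\HH)$, with norm $\|\cdot\|_\infty$. For a Fr\'echet differentiable $\Phi:\CC\to\R$ and $\CC$-valued random variables $Y,Y'$, set
\begin{gather*}
\|\Phi\|_{1,1}=\max\{\sup|\Phi|,\ \sup\|D\Phi\|,\ \Lip(D\Phi)\},\\
d(Y,Y')=\sup_{\|\Phi\|_{1,1}\le1}|\E\Phi(Y)-\E\Phi(Y')|.
\end{gather*}
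Then $d$ satisfies the triangle inequality, and $d(Y,Y')\le\E\|Y-Y'\|_\infty$.

\subsection{The nonlinearity}
As in \cite{AKL,AL}, smoothness and growth are measured in different norms.

\begin{hyp}\label{ass:F}
There are $0\le\kappa\le\eta<2$ and $L>0$ such that $F:H^s\to H^{s-\eta}$ is Fr\'echet differentiable, $\sup\|DF\|\le L$, $\Lip(DF)\le L$, and $|F(x)|_{s-\kappa}\le L(1+|x|_s)$ for all $x\in H^s$.
\end{hyp}

The hypothesis of \cite{BHS}, that $F:H^{s_F}\to H^{-s_F}$ is $C^2$ with bounded derivatives and $0\le s_F\le s<1$, implies this one with $\kappa=\eta=s+s_F$.

\subsection{The noise}
Let $(Q_{jk})$ be any symmetric positive semidefinite matrix. Let $W^Q=\sum_kw_ke_k$, where the $w_k$ are centred, jointly Gaussian and continuous, with $\E w_j(t)w_k(t')=Q_{jk}\min(t,t')$. This covers every bounded covariance operator, with $Q_{jk}=\langle Qe_j,e_k\rangle$. Set
\[
Z(t)=\int_0^te^{(t-r)A}\,dW^Q(r),\qquad m_k=\lambda_k^{s-1}Q_{kk},\qquad\sigma_N^2=\sum_{k>N}m_k\quad(N\ge0).
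\]

\begin{hyp}\label{ass:Q}
One has $\sigma_0<\infty$, and $Z$ has a version in $\CC$.
\end{hyp}

By Fernique's theorem $\E\|Z\|_\infty^2<\infty$, and It\^o's isometry gives
\begin{equation}\label{eq:strong}
\E|P_N^\perp Z(T)|^2=\frac12\sum_{k>N}m_k(1-e^{-2\lambda_kT})\asymp\sigma_N^2 .
\end{equation}
To state orders of convergence we use the condition, with $\delta>0$,
\begin{equation}\label{eq:D}
\sigma_N^2\le M\lambda_{N+1}^{-\delta}\qquad\text{for all }N\ge0.
\end{equation}
It holds if $\Tr((-A)^{s+\delta-1}Q)=\sum_k\lambda_k^\delta m_k<\infty$, hence for every $\delta<s_Q-s$ in the notation of \cite{BHS}. Taking $N+1$ to be the first index with $\lambda_{N+1}\ge\ell$, we see that it implies
\begin{equation}\label{eq:tail}
\mu(\ell):=\sum_{\lambda_k\ge\ell}m_k\le M\max(\ell,\lambda_1)^{-\delta}\qquad(\ell>0).
\end{equation}
For small $\epsilon>0$, Kolmogorov's criterion then gives Assumption~\ref{ass:Q} and
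$\E\|P_N^\perp Z\|_\infty^2\le C_\epsilon\sum_{k>N}\lambda_k^\epsilon m_k\le C_\epsilon\lambda_{N+1}^{\epsilon-\delta}$. So \eqref{eq:D} expresses that the noise has strong order at least $\delta/2$.

Unless stated otherwise, the constants $c,C>0$, and those implicit in $\asymp$, depend only on $T,\lambda_1,\eta,\kappa,L$, on upper bounds for $|u_0|$ and $\E\|Z\|_\infty^2$, and on $\delta,M$ when \eqref{eq:D} is assumed. They never depend on $N$.

\section{Well-posedness and the It\^o map}\label{sec:ito}

Let $u_0\in\HH$ and $S(t)=e^{tA}$. For $y\in\CC$ put $G(y)(t)=\int_0^tS(t-r)F(y(r))\,dr$.

\begin{propo}\label{prop:ito}
Under Assumption~\ref{ass:F}, for each $w\in\CC$ the equation $y=S(\cdot)u_0+G(y)+w$ has a unique solution $y=\Theta(w)\in\CC$. The map $\Theta$ is a bijection of $\CC$, and $\Theta$ and $\Theta^{-1}$ have bounded Lipschitz derivatives. Consequently
\begin{equation}\label{eq:equiv}
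d(\Theta(Y),\Theta(Y'))\asymp d(Y,Y')
\end{equation}
for all $\CC$-valued random variables $Y,Y'$.
\end{propo}

\begin{proof}
The norm of $S(t):H^{s-\eta}\to H^s$ is at most $Ct^{-\eta/2}$, which is integrable on $[0,T]$. Hence $G:\CC\to\CC$ is differentiable, with
\[
(DG(y)h)(t)=\int_0^tS(t-r)DF(y(r))h(r)\,dr,
\]
and $DG$ is bounded and Lipschitz. In the equivalent norm $\sup_te^{-\vartheta t}|y(t)|$ we have $\|DG\|\le C\int_0^Tt^{-\eta/2}e^{-\vartheta t}dt\le1/2$ for large $\vartheta$. So $y\mapsto y-S(\cdot)u_0-G(y)$ is a bijection with a Lipschitz inverse $\Theta$. By the inverse function theorem $D\Theta=(I-DG\circ\Theta)^{-1}$, which is bounded and Lipschitz. The chain rule bounds both $\|\Phi\circ\Theta\|_{1,1}$ and $\|\Phi\circ\Theta^{-1}\|_{1,1}$ by $C\|\Phi\|_{1,1}$, which gives \eqref{eq:equiv}.
\end{proof}

The mild solution of \eqref{eq:heat}, in the sense of \cite{DPZ}, is $u=\Theta(Z)$.

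\section{Comparison of two stochastic convolutions}\label{sec:gauss}

We use the standard Gaussian interpolation formula. Let $Y_0,Y_1$ be independent centred Gaussian vectors in a separable real Hilbert space, with covariance operators $C_0,C_1$. Put $Y_\theta=\sqrt\theta\,Y_1+\sqrt{1-\theta}\,Y_0$. For $g\in C^2_b$, differentiation in $\theta$ and Gaussian integration by parts give
\begin{equation}\label{eq:interp}
\E g(Y_1)-\E g(Y_0)=\frac12\int_0^1\E\Tr\bigl(D^2g(Y_\theta)(C_1-C_0)\bigr)\,d\theta .
\end{equation}

In this section only, $V$ is a finite-dimensional Euclidean space and $S(t)=e^{t\AAA}$ is any semigroup on $V$ with $\|S(t)\|\le e^{-\omega t}$, $\omega>0$. Given positive semidefinite $Q_0,Q_1$ and a standard Brownian motion $\beta$ in $V$, set
\begin{gather*}
Z_j(t)=\int_0^tS(t-r)Q_j^{1/2}\,d\beta(r),\qquad R(\xi)=(i\xi-\AAA)^{-1},\\
\Delta(\xi)=R(\xi)(Q_1-Q_0)R(\xi)^*,\qquad \EE=\int_\R\|\Delta(\xi)\|_1\,d\xi .
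\end{gather*}
Test functions are defined on $C([0,T],V)$. The constants below do not depend on the dimension of $V$.

\begin{propo}\label{prop:gauss}
\begin{enumerate}
\item[(i)] If $\|\Psi\|_{1,1}<\infty$, then $|\E\Psi(Z_1)-\E\Psi(Z_0)|\le\frac2\pi\Lip(D\Psi)\,\EE$.
\item[(ii)] If $\E\|Z_j\|_\infty^2\le K$ for $j=0,1$, there is a smooth $\Psi$ with $\|\Psi\|_{1,1}\le1$ and $\E\Psi(Z_1)-\E\Psi(Z_0)\ge c\,\EE$, where $c>0$ depends only on $T,\omega,K$.
\item[(iii)] Let $\alpha,\epsilon\in(0,1)$, and let $D\Psi$ be bounded and $\alpha$-H\"older with constant one. Then
\[
|\E\Psi(Z_1)-\E\Psi(Z_0)|\le C_{\epsilon,T}\Bigl(\int_\R(1+|\xi|)^\epsilon\|\Delta(\xi)\|_1\,d\xi\Bigr)^{(1+\alpha)/2}.
\]
\end{enumerate}
\end{propo}

\begin{proof}
Put $U_\xi(t)=e^{i\xi t}I-S(t)$, so that $\|U_\xi(t)\|\le2$ and
\[
\int_0^te^{i\xi r}S(t-r)\,dr=U_\xi(t)R(\xi).
\]
By It\^o's isometry and Plancherel's theorem in the variable $r$, the difference of the covariance functions of $Z_1$ and $Z_0$ is
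\begin{equation}\label{eq:cov}
\begin{aligned}
\Gamma(t,t')&=\int_0^{t\wedge t'}S(t-r)(Q_1-Q_0)S(t'-r)^*\,dr\\
&=\frac1{2\pi}\int_\R U_\xi(t)\Delta(\xi)U_\xi(t')^*\,d\xi .
\end{aligned}
\end{equation}

(i) Let $t_l=lT/n$ for $0\le l\le n$. For $x\in V^{n+1}$, let $g(x)$ be the value of $\Psi$ on the piecewise linear path through the points $(t_l,x_l)$. That path has norm $\max_l|x_l|$. Hence, after mollifying $g$, its Hessian $B$ at any point satisfies
\[
|B[x,x]|\le\Lip(D\Psi)\max_l|x_l|^2\qquad(x\in V^{n+1}).
\]
For fixed $\xi$, write the Hermitian matrix $\Delta(\xi)$ as $\sum_a\tau_av_av_a^*$, with unit vectors $v_a$ and $\sum_a|\tau_a|=\|\Delta(\xi)\|_1$. The components of $z_a=(U_\xi(t_l)v_a)_l$ have norm at most $2$. Since $B$ is real and symmetric,
\[
|\Tr(Bz_az_a^*)|=\bigl|B[\operatorname{Re}z_a,\operatorname{Re}z_a]+B[\operatorname{Im}z_a,\operatorname{Im}z_a]\bigr|\le8\Lip(D\Psi).
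\]
By \eqref{eq:cov}, the block matrix $\Gamma_n=(\Gamma(t_l,t_{l'}))_{l,l'}$ therefore satisfies $|\Tr(B\Gamma_n)|\le\frac4\pi\Lip(D\Psi)\EE$. Apply \eqref{eq:interp} to independent copies of the vectors $(Z_j(t_l))_l$, remove the mollification, and let $n\to\infty$. The claim follows by dominated convergence.

(ii) Extend a path $x$ to $[0,\infty)$ by $x(t)=S(t-T)x(T)$ for $t>T$, and set
\[
Jx(\xi)=\int_0^\infty e^{-i\xi t}x(t)\,dt .
\]
This defines a linear map into $\mathcal Y=L^2(\R,V_{\mathbb C})$, regarded as a real Hilbert space, with $\|J\|^2\le2\pi(T+1/(2\omega))$. The extension of $Z_j$ is $\int_0^{t\wedge T}S(t-r)Q_j^{1/2}d\beta(r)$. The stochastic Fubini theorem gives
\[
JZ_j(\xi)=R(\xi)Q_j^{1/2}\int_0^Te^{-i\xi r}\,d\beta(r),\qquad\E\bigl[JZ_j(\xi)JZ_j(\xi)^*\bigr]=T\,R(\xi)Q_jR(\xi)^* .
\]
Let $Y_0,Y_1$ be independent copies of $JZ_0,JZ_1$, with covariance operators $C_0,C_1$ on $\mathcal Y$. Multiplication by the matrix $\sgn\Delta(\xi)$ is a self-adjoint contraction $O$ of $\mathcal Y$. Hence
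\begin{equation}\label{eq:dual}
\|C_1-C_0\|_1\ge\Tr\bigl(O(C_1-C_0)\bigr)=\E\langle OY_1,Y_1\rangle-\E\langle OY_0,Y_0\rangle=T\EE .
\end{equation}

It remains to detect this trace norm with a bounded function. Let $O'=\sgn(C_1-C_0)$. Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\[
g(y)=\langle O'y,y\rangle\,\chi(\|y\|^2/\rho^2).
\]
By scaling, $|g|\le C_*\rho^2$, $\|Dg\|\le C_*\rho$ and $\|D^2g\|\le C_*$, with an absolute constant $C_*$. Moreover $D^2g(y)=2O'$ when $\|y\|<\rho$. Markov's inequality gives $\PP(\|Y_\theta\|\ge\rho)\le p:=\|J\|^2K/\rho^2$. So \eqref{eq:interp} yields
\[
\E g(Y_1)-\E g(Y_0)\ge\bigl(1-p-C_*p/2\bigr)\|C_1-C_0\|_1 .
\]
Choose $\rho$, depending only on $T,\omega,K$, so that the bracket is at least $1/2$. By \eqref{eq:dual}, a suitable multiple of $g\circ J$ is the required function.

(iii) Denote the integral in the statement by $\EE^\epsilon$. Split $\Delta(\xi)=\Delta_+(\xi)-\Delta_-(\xi)$ into positive and negative parts. Since $\Delta_\pm(-\xi)=\overline{\Delta_\pm(\xi)}$, there are centred stationary $V$-valued Gaussian processes $\zeta_\pm$, independent of $\beta$, with
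\[
\E\,\zeta_\pm(t)\zeta_\pm(t')^*=\frac1{2\pi}\int_\R e^{i\xi(t-t')}\Delta_\pm(\xi)\,d\xi .
\]
They satisfy $\E|\zeta_\pm(0)|^2\le\EE^\epsilon$ and $\E|\zeta_\pm(t)-\zeta_\pm(t')|^2\le C|t-t'|^\epsilon\EE^\epsilon$. Moments of Gaussian vectors are equivalent with dimension-free constants. Kolmogorov's criterion thus gives continuous versions with $\E\|\zeta_\pm\|_\infty^2\le C_{\epsilon,T}\EE^\epsilon$.

The covariance of $\tilde\zeta_\pm(t)=\zeta_\pm(t)-S(t)\zeta_\pm(0)$ is the last expression in \eqref{eq:cov} with $\Delta_\pm$ in place of $\Delta$. Therefore $Z_1+\tilde\zeta_-$ and $Z_0+\tilde\zeta_+$ have the same law. As in \cite{BHS}, independence cancels the linear term in a Taylor expansion, so
\[
|\E\Psi(Z_j+\tilde\zeta_\pm)-\E\Psi(Z_j)|\le\E\|\tilde\zeta_\pm\|_\infty^{1+\alpha}\le C_{\epsilon,T}(\EE^\epsilon)^{(1+\alpha)/2}.
\]
The triangle inequality concludes the proof.
\end{proof}

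\section{Spectral Galerkin discretization of parabolic SPDEs}\label{sec:heat}

\subsection{The scheme}
Let Assumptions~\ref{ass:F} and~\ref{ass:Q} hold. For $N\ge1$ the Galerkin approximation $u_N$ solves
\[
u_N=S(\cdot)P_Nu_0+P_NG(u_N)+P_NZ .
\]
The contraction argument of Proposition~\ref{prop:ito} applies to $P_NG$. It gives existence, uniqueness and $\|u_N\|_\infty\le C(1+\|Z\|_\infty)$. We set
\[
d_N=d(u,u_N),\qquad\iota_N=|P_N^\perp u_0|,\qquad\varrho_N=\bigl(\E\|P_N^\perp G(u_N)\|_\infty^2\bigr)^{1/2}.
\]
The norm of $P_N^\perp S(t):H^{s-\kappa}\to H^s$ is at most $Ct^{-\kappa/2}e^{-\lambda_{N+1}t/2}$. Integrating in $t$ bounds the defect $\varrho_N$:
\begin{equation}\label{eq:rho}
\varrho_N\le C\lambda_{N+1}^{\kappa/2-1}.
\end{equation}

We now give the precise meaning of \eqref{eq:EN}. In the orthonormal basis $(\lambda_k^{-s/2}e_k)$ of $\HH$, the operator $\Sigma(\xi)$ has the matrix
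\[
\Sigma(\xi)_{jk}=\frac{(\lambda_j\lambda_k)^{s/2}Q_{jk}}{(\lambda_j+i\xi)(\lambda_k-i\xi)} .
\]
It is positive semidefinite, with diagonal entries $m_kp_k(\xi)$, where
\[
p_k(\xi)=\frac{\lambda_k}{\lambda_k^2+\xi^2},\qquad\int_\R p_k(\xi)\,d\xi=\pi .
\]
So $\Sigma(\xi)$ is trace class and $\int_\R\Tr\Sigma=\pi\sigma_0^2$. We write $\Delta_N=\Sigma-P_N\Sigma P_N$, so that $\EE_N=\int_\R\|\Delta_N\|_1$.

\subsection{Weak convergence}

\begin{theo}\label{theo:main}
Let Assumptions~\ref{ass:F} and~\ref{ass:Q} hold, and let $u_0\in\HH$. For every $N\ge1$:
\begin{enumerate}
\item[(i)] $d_N\le C(\EE_N+\iota_N+\varrho_N)$ and $\EE_N+\iota_N\le C(d_N+\varrho_N)$. In particular $d_N\asymp\EE_N+\iota_N$ if $F=0$.
\item[(ii)] $\sigma_N^2\le C(d_N+\varrho_N^2)$.
\item[(iii)] With the supremum taken over all $F$ which satisfy Assumption~\ref{ass:F} for the given $\eta,\kappa,L$,
\[
\sup_Fd_N\asymp\EE_N+\iota_N+\lambda_{N+1}^{\kappa/2-1}.
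\]
\end{enumerate}
\end{theo}

\begin{proof}
(i) We first show that
\begin{equation}\label{eq:lin}
d(Z,P_NZ)\asymp\EE_N .
\end{equation}
For $n>N$, apply Proposition~\ref{prop:gauss} in $V=P_n\HH$ to $Z_1=P_nZ$ and $Z_0=P_NZ$. Then $\Delta=P_n\Delta_NP_n$. As $n\to\infty$, we have $\int\|P_n\Delta_NP_n\|_1\to\EE_N$ by dominated convergence. Also $P_nZ\to Z$ in $\CC$, since a continuous path has compact range. Part (i) of the proposition gives the upper bound in \eqref{eq:lin}. For the lower bound, test $Z$ and $P_NZ$ against $\Psi\circ P_n$, with $\Psi$ from part (ii), and let $n\to\infty$.

As observed in \cite[Theorem 4.1]{BHS}, the equation for $u_N$ can be written as
\begin{equation}\label{eq:res}
u_N=\Theta(P_NZ-r_N),\qquad r_N=P_N^\perp\bigl(S(\cdot)u_0+G(u_N)\bigr).
\end{equation}
Here $(\E\|r_N\|_\infty^2)^{1/2}\le\iota_N+\varrho_N$. By \eqref{eq:equiv} we have $d_N\asymp d(Z,P_NZ-r_N)$, and the latter differs from $d(Z,P_NZ)$ by at most $\iota_N+\varrho_N$. This proves the upper bound, and also $\EE_N\le C(d_N+\iota_N+\varrho_N)$.

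It remains to show that $\iota_N\le Cd_N$. If $\iota_N>0$, let $e=P_N^\perp u_0/\iota_N$ and
\[
\Phi(x)=\sin\bigl(\langle x(0),e\rangle_\HH/(1+|u_0|)\bigr).
\]
Then $\|\Phi\|_{1,1}\le1$, $\Phi(u_N)=0$ and $\Phi(u)\ge c\,\iota_N$.

(ii) Let $\Psi(x)=1-\exp(-|P_N^\perp x(T)|^2)$, so that $\|\Psi\|_{1,1}\le C$. The variable $Y=|P_N^\perp Z(T)|^2$ is the squared norm of a centred Gaussian vector, so $\E Y^2\le3(\E Y)^2$. The Paley--Zygmund inequality gives
\begin{equation}\label{eq:PZ}
\PP(Y\ge\E Y/2)\ge1/12 .
\end{equation}
By \eqref{eq:strong} it follows that $\E\Psi(Z)\ge c\sigma_N^2$. On the other hand,
\[
\E\Psi(P_NZ-r_N)\le\E|r_N(T)|^2\le2\iota_N^2+2\varrho_N^2\le Cd_N+2\varrho_N^2 .
\]
The two expectations differ by at most $Cd_N$, which proves the claim.

(iii) The upper bound follows from (i) and \eqref{eq:rho}. The choice $F=0$ gives the lower bound $c(\EE_N+\iota_N)$. For the last term, let $e=\lambda_{N+1}^{-s/2}e_{N+1}$ and consider the constant map $F\equiv L\lambda_{N+1}^{\kappa/2}e$. It satisfies Assumption~\ref{ass:F} and has the same Galerkin approximation as $F=0$. It shifts the Gaussian variable $\langle u(T),e\rangle_\HH$ by
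\[
h=L\lambda_{N+1}^{\kappa/2-1}(1-e^{-\lambda_{N+1}T}).
\]
Let $\bar y$ and $\varsigma^2\le C$ be the mean and variance of that variable for $F=0$. Put $\theta=(1+L\lambda_1^{\kappa/2-1})^{-1}$, so that $\theta h\le1$. The expectations of $\Phi(x)=\sin(\theta(\langle x(T),e\rangle_\HH-\bar y))$ for the two exact solutions differ by $e^{-\theta^2\varsigma^2/2}\sin(\theta h)\ge ch$. Hence $d_N\ge ch/2$ for at least one of the two nonlinearities.
\end{proof}

\begin{rem}
The test functions used for the lower bounds are smooth, or are smooth functions composed with $\Theta^{-1}$. If $F$ is $C^2$, so is $\Theta^{-1}$. The theorem then also holds with the supremum in $d$ restricted to $C^2_b$ functions, the class used in \cite{BHS}.
\end{rem}

\subsection{Orders of convergence}
Define
\[
a_N(\xi)^2=\sum_{j\le N}m_jp_j(\xi),\qquad b_N(\xi)^2=\sum_{k>N}m_kp_k(\xi).
\]
These functions depend only on the diagonal of $Q$. The next lemma shows that, for a given diagonal, commuting noise is the best case, and noise of rank one is the worst case up to a factor $\sqrt2$.

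\begin{lemma}\label{lem:ab}
One has
\[
\pi\sigma_N^2\le\EE_N\le\pi\sigma_N^2+2\int_\R a_Nb_N\,d\xi .
\]
If $Q$ is diagonal, then $\EE_N=\pi\sigma_N^2$. If $Q$ has rank one, then $\|\Delta_N\|_1=b_N(b_N^2+4a_N^2)^{1/2}$.
\end{lemma}

\begin{proof}
Write $\Delta_N=P_N^\perp\Sigma P_N^\perp+P_N\Sigma P_N^\perp+P_N^\perp\Sigma P_N$. The first term is positive, with trace $b_N^2=\Tr\Delta_N$, and $\int b_N^2=\pi\sigma_N^2$. The other two vanish if $Q$ is diagonal. In general each has trace norm at most $\|P_N\Sigma^{1/2}\|_{HS}\|\Sigma^{1/2}P_N^\perp\|_{HS}=a_Nb_N$. If $\Sigma=zz^*$, then $\Delta_N$ acts on the span of $P_Nz$ and $P_N^\perp z$ by the matrix
$\left(\begin{smallmatrix}0&a_Nb_N\\a_Nb_N&b_N^2\end{smallmatrix}\right)$, and vanishes on the orthogonal complement. Its eigenvalues give the last formula.
\end{proof}

\begin{ex}\label{ex:rank}
Let $A$ be the Dirichlet Laplacian on $(0,1)$, so that $\lambda_k=\pi^2k^2$. Given $\delta>0$, let $Q_{jk}=g_jg_k$ with $g_k^2=\lambda_k^{1-s}k^{-1-2\delta}$. Then $m_k=k^{-1-2\delta}$ and $\sigma_N^2\asymp\lambda_{N+1}^{-\delta}$. The noise is driven by one Brownian motion. Its covariance is a bounded operator of rank one on $H$ when $s+\delta>1$.
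\end{ex}

\begin{theo}\label{theo:orders}
Assume \eqref{eq:D}, and write $\Lambda=\lambda_{N+1}$. Then
\[
\EE_N\le C\begin{cases}\Lambda^{-\delta},&\delta<1,\\ \Lambda^{-1}\log^{3/2}(2+\Lambda),&\delta=1,\\ \Lambda^{-(1+\delta)/2}\log(2+\Lambda),&\delta>1.\end{cases}
\]
In Example~\ref{ex:rank} the reverse inequality also holds, for every $\delta>0$ and all $N\ge1$.
\end{theo}

\begin{proof}
Let $h(\xi)$ equal $\xi^{1-\delta}$, $\log(2+\xi)$ or $1$ in the three cases. For $\xi>0$ we have $p_j(\xi)\le\min(\lambda_j,\xi)/\xi^2$. So \eqref{eq:tail} gives
\begin{equation}\label{eq:a}
a_N(\xi)^2\le\Tr\Sigma(\xi)\le\frac1{\xi^2}\int_0^\xi\mu(\ell)\,d\ell\le\frac{Ch(\xi)}{\xi^2}\qquad(\xi\ge\lambda_1).
\end{equation}
For all $\xi$ we also have $a_N^2\le\sigma_0^2/\lambda_1$ and $b_N^2\le\sigma_N^2/\Lambda$. Both functions are even. We use the uniform bound for $b_N$ on $[0,\Lambda]$, and the Cauchy--Schwarz inequality on $[\Lambda,\infty)$, to get
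\[
\int_\R a_Nb_N\le\frac{C\sigma_N}{\Lambda^{1/2}}\Bigl(1+\int_{\lambda_1}^\Lambda\frac{h(\xi)^{1/2}}{\xi}\,d\xi\Bigr)+C\sigma_N\Bigl(\frac{h(\Lambda)}{\Lambda}\Bigr)^{1/2}.
\]
The first bracket is bounded by a constant times $\Lambda^{(1-\delta)/2}$, $\log^{3/2}(2+\Lambda)$ or $\log(2+\Lambda)$, respectively. Since $\sigma_N\le C\Lambda^{-\delta/2}$, Lemma~\ref{lem:ab} gives the upper bound.

Consider Example~\ref{ex:rank}. If $\delta<1$ or $N=1$, the inequality $\EE_N\ge\pi\sigma_N^2$ suffices. Otherwise, for $\lambda_1\le\xi\le\lambda_N$,
\[
b_N(\xi)^2\ge\sum_{N<k\le2N}\frac{m_k}{2\lambda_k}\ge c\Lambda^{-1-\delta},\qquad a_N(\xi)^2\ge\frac1{2\xi^2}\sum_{\lambda_j\le\xi}m_j\lambda_j\ge\frac{c\,h(\xi)}{\xi^2}.
\]
Integrate the inequality $\|\Delta_N\|_1\ge2a_Nb_N$ over this interval.
\end{proof}

\begin{coro}\label{cor:double}
Let Assumption~\ref{ass:F} and \eqref{eq:D} hold, with $\delta<1$ and $\delta\le1-\kappa/2$, and let $u_0\in H^{s+2\delta}$. Then $d_N=O(\lambda_{N+1}^{-\delta})$. If $\sigma_N^2\asymp\lambda_{N+1}^{-\delta}$, then $d_N\asymp\lambda_{N+1}^{-\delta}$ for all large $N$. The constants here also depend on $|u_0|_{s+2\delta}$.
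\end{coro}

\begin{proof}
We have $\iota_N\le\lambda_{N+1}^{-\delta}|u_0|_{s+2\delta}$, and $\varrho_N\le C\lambda_{N+1}^{-\delta}$ by \eqref{eq:rho}. Combine Theorem~\ref{theo:main}(i) with Theorem~\ref{theo:orders} for the upper bound. The lower bound follows from Theorem~\ref{theo:main}(ii), since $\varrho_N^2=o(\sigma_N^2)$.
\end{proof}

\subsection{Less regular test functions}
At a fixed time, the weak order can drop to the strong order for merely Lipschitz test functions \cite{Bre}. We describe the intermediate scale on trajectories. For $0<\alpha<1$, define $d_N^{(\alpha)}$ as $d_N$, with $\Lip(D\Phi)$ replaced by the $\alpha$-H\"older constant of $D\Phi$.

\begin{theo}\label{theo:holder}
Let Assumption~\ref{ass:F} and \eqref{eq:D} hold with $\delta<1$. For $0<\epsilon<\delta$,
\[
d_N^{(\alpha)}\le C_\epsilon\bigl(\iota_N+\varrho_N+\lambda_{N+1}^{-(1+\alpha)(\delta-\epsilon)/2}\bigr).
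\]
If $F=0$ and $u_0=0$, then $d_N^{(\alpha)}\ge c\,\sigma_N^{1+\alpha}$.
\end{theo}

\begin{proof}
The derivative of $\Phi\circ\Theta$ is bounded and $\alpha$-H\"older. By \eqref{eq:res} it thus suffices to compare $Z$ with $P_NZ$, at the cost of $C(\iota_N+\varrho_N)$. With $\Lambda=\lambda_{N+1}$, Theorem~\ref{theo:orders} and \eqref{eq:a} give
\[
\int_\R(1+|\xi|)^\epsilon\|\Delta_N\|_1\,d\xi\le(1+\Lambda)^\epsilon\EE_N+2\int_{|\xi|>\Lambda}(1+|\xi|)^\epsilon\Tr\Sigma\,d\xi\le C_\epsilon\Lambda^{\epsilon-\delta}.
\]
Apply Proposition~\ref{prop:gauss}(iii) to $P_nZ$ and $P_NZ$, and let $n\to\infty$.

For the lower bound, assume $\sigma_N>0$ and take
\[
\Phi(x)=\sigma_N^{1+\alpha}\bigl(1-\exp(-|P_N^\perp x(T)|^2/\sigma_N^2)\bigr).
\]
Then $\|D\Phi\|\le C\sigma_N^\alpha$ and $\|D^2\Phi\|\le C\sigma_N^{\alpha-1}$, so the $\alpha$-H\"older constant of $D\Phi$ is at most $C$. Finally $\Phi(P_NZ)=0$, while $\E\Phi(Z)\ge c\sigma_N^{1+\alpha}$ by \eqref{eq:strong} and \eqref{eq:PZ}.
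\end{proof}

\subsection{Comments}\label{sec:comments}
Taking $\kappa=s+s_F$ and $\delta=s_Q-s-\epsilon<1$ in Theorems~\ref{theo:main} and~\ref{theo:orders} proves \eqref{eq:BHS} for every covariance, with no $\epsilon$ in the second term. For commuting noise the third term becomes exactly $\sigma_N^2$, for all $\delta$. For general noise the restriction $\delta<1$ is necessary: in Example~\ref{ex:rank} with $F=0$ and $u_0=0$, the ratio $d_N/\sigma_N^2$ diverges when $\delta\ge1$, polynomially so when $\delta>1$.

As an illustration, take the Dirichlet Laplacian on $H=L^2(0,1)$, $s=0$ and $F(x)=f\circ x$, where $f'$ is bounded and Lipschitz. This $F$ has linear growth in $L^2$, and it has a bounded Lipschitz derivative as a map from $L^2$ to $L^1\subset H^{-1}$. So Assumption~\ref{ass:F} holds with $\kappa=0$ and $\eta=1$. Every bounded $Q$ satisfies \eqref{eq:D} with $\delta=1/2$. For $u_0\in H^1$ we obtain $d_N=O(N^{-1})$, with no logarithmic loss. This order is exact whenever $\inf_kQ_{kk}>0$.

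For an individual $F$ we have not identified $d_N$ in the regime where $\varrho_N$ dominates $\EE_N+\iota_N$. There our estimate is shown to be sharp only over the class of nonlinearities, by Theorem~\ref{theo:main}(iii).

\section{Error estimates for the wave equation}\label{sec:wave}

\subsection{Notation and the scheme}
We now take $\HH=H^s\times H^{s-1}$ and $X=(u,v)$, with $X(0)=x_0\in\HH$. Let Assumption~\ref{ass:F} hold with $\eta=1$, and let $\sigma_0<\infty$. Constants may now also depend on $\gamma$, and $|x_0|$ replaces $|u_0|$. To obtain a decaying semigroup, write \eqref{eq:wave} as $dX=(\AAA X+\mathcal F(X))\,dt+d\mathcal W$, where
\[
\AAA(u,v)=(v-u,\,Au-v),\qquad\mathcal F(u,v)=\bigl(u,\,F(u)+(1-\gamma)v\bigr),\qquad\mathcal W=(0,W^Q).
\]
Then $S(t)=e^{t\AAA}$ is $e^{-t}$ times a unitary group, and $\mathcal F:\HH\to\HH$ has a bounded Lipschitz derivative. The process $\mathcal W$ is a Wiener process in $\HH$ whose covariance $\mathcal Q$ has trace $\sigma_0^2$. Hence $Z(t)=S(t)\int_0^tS(-r)\,d\mathcal W(r)$ is continuous, and
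\[
\E|P_N^\perp Z(T)|^2=\tfrac12(1-e^{-2T})\sigma_N^2 .
\]
Here $P_N$ acts on both components, and it commutes with $S$.

Define $G$, $X_N$, $d_N=d(X,X_N)$, $\iota_N$ and $\varrho_N$ as before, with $\mathcal F$ and $x_0$ in place of $F$ and $u_0$. The process $X_N$ is the usual Galerkin approximation of \eqref{eq:wave}. Define $\EE_N$ by \eqref{eq:EN}, with $\Sigma(\xi)=R(\xi)\mathcal QR(\xi)^*$ and $R(\xi)=(i\xi-\AAA)^{-1}$.

On the plane spanned by $(e_k,0)$ and $(0,e_k)$, the operator $\AAA$ is normal with eigenvalues $-1\pm i\sqrt{\lambda_k}$. The vector $(0,e_k)$ has components of equal modulus along the two unit eigenvectors. So the compression of $\Sigma(\xi)$ to this plane has trace $m_kp_k(\xi)$, where now
\[
p_k(\xi)=\frac12\sum_\pm\frac1{1+(\xi\pm\sqrt{\lambda_k})^2},\qquad\int_\R p_k(\xi)\,d\xi=\pi .
\]

\subsection{Weak error estimates}

\begin{theo}\label{theo:wave}
In this setting, Theorem~\ref{theo:main}(i), (ii) and Lemma~\ref{lem:ab} hold. One has $\varrho_N\le C\lambda_{N+1}^{(\kappa-1)/2}$, and $\varrho_N=0$ if $F=0$. Under \eqref{eq:D},
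\[
\EE_N\le C\lambda_{N+1}^{-\min(\delta,\ \delta/2+1/4)},
\]
and the reverse inequality holds in Example~\ref{ex:rank}, for every $\delta>0$ and all $N\ge1$.
\end{theo}

\begin{proof}
The proof of Proposition~\ref{prop:ito} applies with the kernel $t^{-\eta/2}$ replaced by $1$. Apart from that proposition, the proofs of Theorem~\ref{theo:main}(i), (ii) and Lemma~\ref{lem:ab} use only the following facts: $S$ is exponentially contractive and commutes with $P_N$; $Z$ is continuous and $\E|P_N^\perp Z(T)|^2\asymp\sigma_N^2$; and the $k$th diagonal block of $\Sigma$ has trace $m_kp_k$, with $\int p_k=\pi$. All of them were checked above.

Since $P_N^\perp X_N=0$, we have $P_N^\perp\mathcal F(X_N)=(0,P_N^\perp F(u_N))$. Its norm is at most $\lambda_{N+1}^{(\kappa-1)/2}L(1+|X_N|)$, which gives the statements on $\varrho_N$.

Let $\nu=\sqrt{\lambda_{N+1}}$. For $k>N$ and $|\xi|\le\nu/2$ we have $p_k(\xi)\le4/\nu^2$. For $\sqrt{\lambda_j}<\nu/4$ we have $\int_{|\xi|>\nu/2}p_j\le8/\nu$. Therefore
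\[
\int_{|\xi|\le\nu/2}b_N^2\le\frac{4\sigma_N^2}{\nu},\qquad\int_{|\xi|>\nu/2}a_N^2\le\frac{8\sigma_0^2}{\nu}+\pi\mu(\nu^2/16)\le C(\nu^{-1}+\nu^{-2\delta}).
\]
Also $\int a_N^2\le\pi\sigma_0^2$ and $\int b_N^2=\pi\sigma_N^2$. The Cauchy--Schwarz inequality on each of the two regions gives
\[
\int_\R a_Nb_N\le C\sigma_N(\nu^{-1/2}+\nu^{-\delta}).
\]
With $\sigma_N\le C\nu^{-\delta}$ and Lemma~\ref{lem:ab}, this proves the upper bound.

In Example~\ref{ex:rank} we have $\EE_N\ge\pi\sigma_N^2\ge cN^{-2\delta}$. Moreover, each $\xi\in[\pi(N+1),2\pi(N+1)]$ lies within $\pi/2$ of some $\sqrt{\lambda_k}=\pi k$ with $N<k\le2N+2$. On this interval, therefore,
\[
b_N^2\ge cN^{-1-2\delta},\qquad a_N^2\ge m_1p_1\ge cN^{-2}.
\]
Integrating $\|\Delta_N\|_1\ge2a_Nb_N$ gives $\EE_N\ge cN^{-\delta-1/2}$.
\end{proof}

The weak estimate in \cite[Theorem 5.6]{BHS} requires commuting noise and contains a term which decays no faster than the strong error. Theorem~\ref{theo:wave} gives $d_N=O(\lambda_{N+1}^{-\delta})$ for every covariance, provided that $\delta\le(1-\kappa)/2$ and $x_0\in H^{s+2\delta}\times H^{s+2\delta-1}$. For the nonlinearity of Section~\ref{sec:comments}, any bounded $Q$ and $x_0\in H^1\times H$, this again reads $d_N=O(N^{-1})$.

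\subsection{Trajectories compared with a fixed time}
The loss of order for $\delta>1/2$ is specific to trajectories.

\begin{propo}
In Example~\ref{ex:rank}, let $1/2<\delta\le1$, $F=0$, $\gamma=0$ and $x_0=0$. Then $d_N\asymp N^{-\delta-1/2}$, whereas for every $\varphi\in C^2_b(\HH)$,
\[
|\E\varphi(X(T))-\E\varphi(X_N(T))|\le C\sup\|D^2\varphi\|\,N^{-2\delta}.
\]
\end{propo}

\begin{proof}
The first claim follows from Theorem~\ref{theo:wave}. For the second, $X(T)$ is a centred Gaussian vector with some covariance $\mathsf C$, and $X_N(T)=P_NX(T)$. By \eqref{eq:interp} it suffices to bound $\|\mathsf C-P_N\mathsf CP_N\|_1$.

Put $N'=\lfloor N/2\rfloor$. We have $\Tr(P_N^\perp\mathsf CP_N^\perp)=T\sigma_N^2$ and, as in Lemma~\ref{lem:ab},
\[
\|(P_N-P_{N'})\mathsf CP_N^\perp\|_1\le T\sigma_{N'}\sigma_N .
\]
Both quantities are $O(N^{-2\delta})$. In the eigenbasis of the undamped wave group, the entries of $\mathsf C$ between modes $j\ne k$ have modulus
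\[
\tfrac12\sqrt{m_jm_k}\,\Bigl|\int_0^Te^{i\pi(\pm j\pm k)r}\,dr\Bigr|\le\frac{\sqrt{m_jm_k}}{\pi|j-k|}.
\]
The trace norm of a matrix is at most the sum of the Euclidean norms of its rows. Since $\delta>1/2$, this gives
\[
\|P_{N'}\mathsf CP_N^\perp\|_1\le\frac{C\sigma_N}{N}\sum_{j\ge1}\sqrt{m_j}\le CN^{-1-\delta}\le CN^{-2\delta}.\qedhere
\]
\end{proof}

For $s=1/2$ the covariance in this example is a bounded operator of rank one. The lower bound concerns test functions of the pair $(u,v)$; we make no claim about the optimal order for test functions of $u$ alone.

\begin{thebibliography}{99}

\bibitem{AKL} A. Andersson, M. Kov\'acs and S. Larsson, \emph{Weak error analysis for semilinear stochastic Volterra equations with additive noise}, arXiv:1411.6476.

\bibitem{AL} A. Andersson and F. Lindner, \emph{Malliavin regularity and weak approximation of semilinear SPDE with L\'evy noise}, arXiv:1808.08574.

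\bibitem{BC} S. Bourguin and S. Campese, \emph{Banach-valued carr\'e du champ operators and functional Gaussian approximation}, arXiv:2512.08919.

\bibitem{Bre} C.-E. Br\'ehier, \emph{Influence of the regularity of the test functions for weak convergence in numerical discretization of SPDEs}, arXiv:1709.09370.

\bibitem{BHS} C.-E. Br\'ehier, M. Hairer and A. M. Stuart, \emph{Weak error estimates for trajectories of SPDEs under spectral Galerkin discretization}, arXiv:1602.04057.

\bibitem{CJK} D. Conus, A. Jentzen and R. Kurniawan, \emph{Weak convergence rates of spectral Galerkin approximations for SPDEs with nonlinear diffusion coefficients}, arXiv:1408.1108.

\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{Deb} A. Debussche, \emph{Weak approximation of stochastic partial differential equations: the nonlinear case}, Math. Comp. 80 (2011), 89--117.

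\bibitem{JJW} L. Jacobe de Naurois, A. Jentzen and T. Welti, \emph{Weak convergence rates for spatial spectral Galerkin approximations of semilinear stochastic wave equations with multiplicative noise}, arXiv:1508.05168.

\bibitem{JJW2} L. Jacobe de Naurois, A. Jentzen and T. Welti, \emph{Lower bounds for weak approximation errors for spatial spectral Galerkin approximations of stochastic wave equations}, arXiv:1701.04351.

\bibitem{KLP} M. Kov\'acs, A. Lang and A. Petersson, \emph{Approximation of SPDE covariance operators by finite elements: a semigroup approach}, arXiv:2107.10109.

\end{thebibliography}

\end{document}
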